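# A short proof of the Frønsdal–Galindo theorem on twisted q-KZ equations and eight-vertex correlation functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frønsdal and Galindo determined how the quantum Knizhnik–Zamolodchikov (q-KZ) equation behaves under twisting, and computed the two-point function of the eight-vertex intertwiners. We derive their results from two elementary observations. First, singular vectors for a coproduct and for its opposite differ by a diagonal rescaling. Second, a highest weight covector carries the negative Borel subalgebra through an intertwiner. The proof uses no Casimir element, no cocycle condition and no product formula for the universal R-matrix.

## 1. Known results and what is new

The main result of [FG], announced in its abstract and developed in §§5–9, has the following parts.

- Intertwiners satisfy a normal-ordered operator q-KZ equation, which has a twisted form.
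- Twisted correlation functions are obtained from the ordinary ones by applying the twistor, shifted by the level.
- In the eight-vertex case the twistor is an explicit infinite product.
- The twisted functions do not satisfy the q-KZ equation with $R$ replaced by the twisted R-matrix.

We prove all four. The only statement labelled "Theorem" in [FG], 6.2, is Drinfeld's twisting theorem, quoted there as background. We do not need it.

**Previous proofs.** The q-KZ equation is due to Frenkel and Reshetikhin [FR]. The standard short derivations use Drinfeld's quantum Casimir element [IIJMNT, Appendix 1], as does the proof in [ES, Appendix B] of the closely related equation of [ABRR]. In [FG] one instead checks that the normal-ordered product commutes with the generators, and then uses exchange relations for L-operators. Mudrov [M] obtains an ABRR-type equation from the intertwining property of $R$, by summing over routes in a Hasse diagram.

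The eight-vertex formula in [FG] rests on the shifted cocycle condition for Frønsdal's twistor [F]. That condition was proved by Jimbo, Konno, Odake and Shiraishi [JKOS], by an induction that moves the Yang–Baxter equation through an infinite product. For the scalar factor, [FG] quotes the evaluation of the universal R-matrix in [LSS].

**What is new.**

1. We reduce q-KZ to the one-line identity (8). The normal-ordered operator equation follows by taking one module to be a dual module, so it needs no covariance calculation. I have not seen this argument elsewhere.
2. We remove the cocycle condition. The twisting formula holds for any number of points and any twistor whose second leg lies in the negative Borel subalgebra. Lemma 3 extends an observation that [FG] makes for Hopf twistors, before (8.24), but replaces by the cocycle condition in the quasi-Hopf case.
3. We prove that the naive elliptic q-KZ equation fails for *every* nonzero eight-vertex two-point function. In [FG] the two equations are only compared in form.

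Treating a product of intertwiners as one intertwiner is the "universality" of [FG]. The canonical element of a dual module is a familiar tool [ES, M]. Section 4 writes the factors of the twistor through $R$, as in [FG, JKOS], and fixes the scalar by crossing symmetry, as in [FR]. All these steps are proved below.

## 2. Setting and statement

### The algebra

We follow [FG], except that our $\Delta$ is their $\Delta'$. Fix $q\in\mathbb C^\times$, not a root of unity, and a value of $\log q$. Let $\mathfrak h$ be the Cartan subalgebra of an affine Lie algebra, with simple roots $\alpha_i$, central element $c$ and degree operator $d$. Put $Q_+=\sum_i\mathbb Z_{\ge0}\alpha_i$. Let
$$\varphi=\bar\varphi+u\,c\otimes d+(1-u)\,d\otimes c$$
be a bilinear form on $\mathfrak h^*$ such that $\varphi+\varphi_{21}$ is the invariant form. A bar denotes the finite part. Put $K_i=q^{\varphi(\alpha_i,\cdot)}$ and $L_i=q^{\varphi(\cdot,\alpha_i)}$.

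The quantum affine algebra $U$ has group-like generators $q^h$ ($h\in\mathfrak h$) and generators $e_{\pm i}$ of weights $\pm\alpha_i$. They satisfy the quantum Serre relations and $[e_i,e_{-j}]=\delta_{ij}(K_i-L_i^{-1})$. The coproduct is
$$\Delta e_i=e_i\otimes1+K_i\otimes e_i,\qquad \Delta e_{-i}=e_{-i}\otimes L_i^{-1}+1\otimes e_{-i}.$$
Put $f_i=K_i^{-1}e_i$ and $f_{-i}=e_{-i}L_i$. The antipode is given by $Se_{\pm i}=-f_{\pm i}$, and
$$\Delta f_{-i}=f_{-i}\otimes1+L_i\otimes f_{-i}.\tag{1}$$
Let $U^\pm$ be generated by the $f_{\pm i}$, and let $B$ be generated by $U^-$ and the $q^h$.

Choose $\rho=\bar\rho+\gamma d$ with $\alpha_i(\rho)=\varphi(\alpha_i,\alpha_i)$. Our $\rho$ and $\gamma$ are the $\hat H$ and $g$ of [FG]. Then $S^2=\operatorname{Ad}q^{-\rho}$. Put $C(\lambda)=\varphi(\lambda,\lambda)+\lambda(\rho)$.

We use the existence and standard identities of the universal R-matrix ([D], [L, Ch. 4], and [R] for nonsymmetric $\varphi$). It has the form
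$$R=\Theta_{21}\,q^{\varphi},\qquad \Theta=\sum_{\beta\in Q_+}\Theta_\beta,\qquad \Theta_0=1,\qquad \Theta_\beta\in U^+_\beta\otimes U^-_{-\beta},$$
and satisfies
$$R\Delta=\Delta^{\rm op}R,\tag{2}$$
$$(\Delta\otimes1)R=R_{13}R_{23},\qquad(1\otimes\Delta)R=R_{13}R_{12},\tag{3}$$
$$(S\otimes1)R=R^{-1},\qquad(S\otimes S)R=R.\tag{4}$$
We write $R_{XY}$ for $R$ with its first leg acting on $X$ and its second on $Y$.

### Modules and intertwiners

All modules are direct sums of weight spaces. Let $M_\lambda$ be the irreducible highest weight module, with highest weight vector $v_\lambda$ and dual covector $\langle\lambda|$. On an evaluation module $V(z)$ we have $c=0$ and $d=z\,\partial_z$. Complex powers of $z$ are allowed.

Tensor products are completed as follows. The space $W_n\otimes\dots\otimes W_1$ is spanned by formal sums of weight components, of fixed total weight, in which the weight of each right-hand segment $W_j\otimes\dots\otimes W_1$ stays in a cone $\mu_j-Q_+$. The operator $R_{XY}^{\pm1}$ acts whenever $X$ stands to the right of $Y$, because each component then receives finitely many contributions. Only such R-matrices occur below.

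An *intertwiner* is a module map $\Psi:M_\mu\to V\otimes M_\nu$. Writing $R=\sum R'\otimes R''$, put
$$\Psi^\sharp=\sum(R'q^\rho\otimes1)\,\Psi\,R''.$$
On a weight vector of $M_\mu$, the factor $q^\varphi$ becomes some $q^h$ in the first leg, and the sum is finite. The normal-ordered product ${:}Z'\Psi{:}$ of [FG] is $R_{21}\Psi^\sharp$.

### Twistors

A *twistor* will mean any element $F\in1+\epsilon\,(U\otimes B)[[\epsilon]]$. This includes the Hopf twistors (6.4) and the quasi-Hopf twistors (7.1) of [FG]. The operator $\Psi_F=F^{-1}\Psi$ is an intertwiner for the coproduct $F^{-1}\Delta F$.

Let $b\mapsto b^{[\lambda]}$ be the automorphism of $B$ that fixes each $f_{-i}$ and sends $q^h$ to $q^{\lambda(h)}q^h$. Applying it to the second leg of $F$ gives $F^{[\lambda]}$. For the twistors of [FG], this just replaces $c$ by $c+k$, where $k=\lambda(c)$. We then write $F^{[k]}$, which is their $F_{12,3}$.

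The *eight-vertex twistor* belongs to $\widehat{\mathfrak{sl}}_2$, with $\bar\varphi=\frac12H\otimes H$ and $i\in\mathbb Z/2$. It is the product $F=F^{(1)}F^{(2)}\cdots$, where
$$F^{(m)}=1+\sum_{n\ge1}\epsilon^{mn}F^{(m)}_n.$$
Each $F^{(m)}_n$ has degree $n$ in both legs and lies in $U^+\otimes U^-$, with powers of $1\otimes q^c$ allowed as coefficients. The defining recursion [FG, (7.4) and Appendix] is
$$(1\otimes f_i+t_{m,i}\,f_{i+m}\otimes L_i)\,F^{(m)}=F^{(m)}\,(1\otimes f_i+t_{m,i}\,f_{i+m}\otimes K_i^{-1}),\tag{5}$$
where, with $c$ in the second leg,
$$t_{1,i}=\epsilon,\qquad t_{2,0}=\epsilon^2q^{-uc},\qquad t_{2,1}=\epsilon^2q^{(u-1)c},\qquad t_{m+2,i}=\epsilon^2q^{-c}\,t_{m,i}.$$

The fundamental evaluation module has basis $v_\pm$, with $Hv_\pm=\pm v_\pm$. In matrix units, with $\kappa^2=q-q^{-1}$,
$$e_1=\kappa E_{+-},\quad e_{-1}=\kappa E_{-+},\quad e_0=\kappa zE_{-+},\quad e_{-0}=\kappa z^{-1}E_{+-}.$$
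On this module $f_{\pm i}=q^{\mp1}e_{\pm i}$.

### The theorem

Take evaluation modules $V_j=V_j(z_j)$, weights $\lambda_0,\dots,\lambda_N$ of level $k$, and intertwiners $\Psi_j:M_{\lambda_j}\to V_j\otimes M_{\lambda_{j-1}}$. As in [FG], normalize the gradings so that all $C(\lambda_j)$ are equal. For $k+\gamma\ne0$ this only fixes an overall power of $z_j$ in $\Psi_j$.

The correlation functions are
$$g=\langle\lambda_0|\Psi_1\cdots\Psi_N\,v_{\lambda_N},\qquad g_F=\langle\lambda_0|\Psi_{1,F}\cdots\Psi_{N,F}\,v_{\lambda_N},$$
with values in $V_N\otimes\dots\otimes V_1$. In operators acting on them, the subscript $j$ refers to $V_j$. Let $T_j$ be the shift $z_j\mapsto q^{-k-\gamma}z_j$, and put $A=\bar\varphi(\lambda_0,\cdot)+\bar\varphi(\cdot,\lambda_N)+\bar\rho$.

**Theorem.**

**(a)** *Every intertwiner $\Psi:M_\mu\to V\otimes M_\nu$ satisfies*
$$R_{21}\Psi^\sharp=q^{C(\mu)-C(\nu)}\,\Psi.$$
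*Consequently $F^{-1}R_{21}(F\Psi_F)^\sharp=q^{C(\mu)-C(\nu)}\Psi_F$ for every twistor $F$.*

**(b)** *For each $j$ we have $Z_jg=g$, where*
$$Z_j=R_{j-1,j}\cdots R_{1,j}\;q^{A_j}T_j^{-1}\;R_{j,N}^{-1}\cdots R_{j,j+1}^{-1}.$$

**(c)** *Let $F$ be any twistor. Let $G_j$ be $F^{[\lambda_0]}$ acting on $V_j\otimes(V_{j-1}\otimes\dots\otimes V_1)$, and put $G=G_N\cdots G_1$. Then*
$$g_F=G^{-1}g,\qquad\text{and hence}\qquad G^{-1}Z_jG\,g_F=g_F.$$

**(d)** *Take the eight-vertex twistor, $N=2$ and fundamental modules. Then $g_F=F^{[k]}(z_2,z_1)^{-1}g$. With $x=z_1/z_2$ and $p=\epsilon^2q^{-k}$,*
$$F^{[k]}(z_1,z_2)=\prod_{m\ge1}a(q^kp^mx)^{-1}\ \prod_{n\ge0}\frac{1+q^{-1}p^nY}{1+q\,p^nY},\tag{6}$$
*where, in the basis $v_{++},v_{+-},v_{-+},v_{--}$ of $V(z_1)\otimes V(z_2)$,*
$$Y=\begin{pmatrix}0&0&0&\epsilon/z_2\\0&0&q^{uk}p&0\\0&q^{(1-u)k}px&0&0\\ \epsilon z_1&0&0&0\end{pmatrix},\qquad a(x)=\exp\sum_{n\ge1}\frac{q^n-q^{-n}}{q^n+q^{-n}}\,\frac{x^n}{n}.$$

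**(e)** *In the setting of (d), let $\Psi_1,\Psi_2\neq0$. For any $l\in\mathbb C$, in particular $l=0$ or $l=k$, put $\tilde R=(F_{21}^{[l]})^{-1}R_{12}F^{[l]}_{12}$. Then*
$$T_1g=q^{A_1}R_{12}^{-1}g,\qquad\text{but}\qquad T_1g_F\ne q^{A_1}\tilde R^{-1}g_F.$$

In the numbering of [FG], part (a) is (5.8) and (6.11). For the other intertwiner $\Phi=R_{21}^{-1}\Psi$, their ${:}Z\Phi{:}$ is $\Psi^\sharp$, so (a) also gives Proposition 5.1 and ${:}Z\Phi{:}=\Phi$. Part (b) contains (8.14) and (8.21). Part (c) contains (8.24), (8.27) and (9.2). Part (d) is (9.10)–(9.11), with misprints corrected as explained in §5.

## 3. Proof of (a), (b) and (c)

Call a vector *singular* if every $e_i$ kills it.

**Lemma 1.** *Let $W$ be a weight module, $M=M_\mu$, and $w\in W\otimes M$ a singular vector of weight $\lambda$. Then $w$ is determined by its leading term, meaning its component in $W\otimes v_\mu$. With $D=q^{\varphi(\cdot,\lambda)+\rho}$,*
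$$R_{MW}\,D_W\,w=q^{C(\lambda)-C(\mu)}\,w.\tag{7}$$

*Proof.* A nonzero component of $w$ whose weight in $M$ is maximal is killed by every $1\otimes e_i$. Since $M$ is irreducible, this component lies in $W\otimes v_\mu$. This proves the first assertion.

We have $De_i=q^{\varphi(\alpha_i,\lambda+\alpha_i)}e_iD$. The operator $K_i\otimes K_i$ acts on vectors of weight $\lambda+\alpha_i$ by the same scalar. Since $\Delta^{\rm op}e_i=e_i\otimes K_i+1\otimes e_i$, it follows that
$$(K_i\otimes1)\,\Delta^{\rm op}(e_i)\,D_Ww=D_W\,\Delta(e_i)\,w=0.\tag{8}$$
So $D_Ww$ is singular for $\Delta^{\rm op}$. By (2), $R_{MW}D_Ww$ is singular for $\Delta$. Its leading term is that of $w$, multiplied by $q$ to the power
$$\varphi(\mu,\lambda-\mu)+\varphi(\lambda-\mu,\lambda)+(\lambda-\mu)(\rho)=C(\lambda)-C(\mu).$$
The first assertion now gives (7). ∎

**Lemma 2.** *With $w$ and $D$ as in Lemma 1, let $\Psi:M_\mu\to V\otimes M'$ be an intertwiner, where $M'=M_\nu$. Then $w'=(1\otimes\Psi)w\in W\otimes V\otimes M'$ satisfies*
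$$R_{M'V}\,D_V\,R_{VW}^{-1}\,w'=q^{C(\mu)-C(\nu)}\,w'.$$

*Proof.* Apply $\Psi$ to (7). Also apply Lemma 1 directly to the singular vector $w'\in(W\otimes V)\otimes M'$. By (3), the two results are
$$R_{VW}\,(R_{M'W}D_Ww')=q^{C(\lambda)-C(\mu)}w',$$
$$R_{M'V}D_V\,(R_{M'W}D_Ww')=q^{C(\lambda)-C(\nu)}w'.$$
Eliminate the vector in parentheses. ∎

**Lemma 3.** *The map $\Pi_j=\langle\lambda_0|\Psi_1\cdots\Psi_j:M_{\lambda_j}\to V_j\otimes\dots\otimes V_1$ satisfies*
$$\Pi_j\,b=b^{[\lambda_0]}\,\Pi_j\qquad(b\in B).$$
*For $j=0$ the target is the trivial module.*

*Proof.* The product $\Psi_1\cdots\Psi_j$ is an intertwiner, and it suffices to check generators. For $b=f_{-i}$, use (1) and $\langle\lambda_0|f_{-i}=0$. For $b=q^h$, use $\Delta q^h=q^h\otimes q^h$. ∎

**Proof of (a).** Let $W$ be the restricted dual of $M_\mu$, with action $(y\xi)(v)=\xi(S^{-1}(y)v)$. Its canonical element $w\in W\otimes M_\mu$ has weight $0$ and satisfies $(Sy\otimes1)w=(1\otimes y)w$. It is singular, because
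$$\Delta e_i=(K_i\otimes1)(1\otimes e_i-Se_i\otimes1).$$
By (4), $R^{-1}=\sum S^2R'\otimes SR''$. Also $q^\rho S^2(R')=R'q^\rho$. Hence
$$q^\rho_V\,R_{VW}^{-1}\,(1\otimes\Psi)w=(1\otimes\Psi^\sharp)w.$$
Lemma 2, with $D=q^\rho$, now says that $R_{21}\Psi^\sharp$ and $q^{C(\mu)-C(\nu)}\Psi$ agree on the canonical element. They are therefore equal. Substituting $\Psi=F\Psi_F$ gives the twisted equation. ∎

**Proof of (b).** Apply Lemma 2 with
$$W=V_N\otimes\dots\otimes V_{j+1},\qquad w=\Psi_{j+1}\cdots\Psi_Nv_{\lambda_N},\qquad\Psi=\Psi_j.$$
Then apply $\Pi_{j-1}$, which sends $w'$ to $g$. The first leg of $R$ lies in $B$. So Lemma 3 turns $R_{M'V_j}$ into $R_{W'V_j}\,q_j^{\varphi(\lambda_0,\cdot)}$, where $W'=V_{j-1}\otimes\dots\otimes V_1$. Thus
$$g=R_{W'V_j}\;q_j^{\varphi(\lambda_0,\cdot)+\varphi(\cdot,\lambda_N)+\rho}\;R_{V_jW}^{-1}\,g.$$
On $V_j$ the middle exponent is $A+(k+\gamma)d$, so the middle factor is $q^{A_j}T_j^{-1}$. Expand the outer factors by (3). ∎

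**Proof of (c).** Lemma 3, applied to the second leg of $F^{-1}$, gives
$$\Pi_{j-1}\,F^{-1}\Psi_j=G_j^{-1}\,\Pi_j.$$
Using this for $j=1,\dots,N$ in turn gives $g_F=G_1^{-1}\cdots G_N^{-1}g$. The difference equations follow from (b). ∎

## 4. Proof of (d) and (e)

Equation (2), applied to $f_i$, reads
$$P_i\,\Theta=\Theta\,P_i',\qquad P_i=1\otimes f_i+f_i\otimes K_i^{-1},\quad P_i'=1\otimes f_i+f_i\otimes L_i.\tag{9}$$
On $V(z_1)\otimes V(z_2)$ put
$$X=\kappa^{-2}\sum_if_i\otimes f_{-i}=E_{+-}\otimes E_{-+}+x\,E_{-+}\otimes E_{+-}.$$

**Lemma 4.** *On $V(z_1)\otimes V(z_2)$ we have $\displaystyle\Theta=a(x)\,\frac{1+qX}{1+q^{-1}X}$.*

*Proof.* By weights, $\Theta v_{--}=s(x)v_{--}$ for a power series $s$ with $s(0)=1$. With $\eta=\kappa/q$, direct calculation gives
$$P_1v_{--}=\eta(1+qX)v_{-+},\qquad P_1^2v_{--}=\eta^2(q+q^{-1})v_{++},\qquad P_0v_{++}=\eta z_2(1+qX)v_{+-}.$$
The same formulas hold for $P_i'$, with $q^{-1}X$ in place of $qX$. By (9), the middle formula gives $\Theta v_{++}=s(x)v_{++}$. The other two then show that $\Theta(1+q^{-1}X)=s(x)(1+qX)$ on the remaining two basis vectors.

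To find $s$, let $b$ be $q^{rH}$ times a word in the $e_{-i}$. The $(+,+)$ entry of $S(b)$ on $V(z)$ equals the $(-,-)$ entry of $b$ on $V(q^{-2}z)$. Indeed, both vanish unless the word is $(e_{-1}e_{-0})^n$, and then both equal $q^{-r}(q^2\kappa^2/z)^n$.

Now $R_{21}=\Theta\,q^{H\otimes H/2}$, and $R_{21}^{-1}=(1\otimes S)R_{21}$ by (4). So the diagonal entry of $R_{21}(x)^{-1}$ at $v_{++}$ equals that of $R_{21}(q^2x)$ at $v_{+-}$. Cancelling $q^{-1/2}$, we obtain
$$\frac1{s(x)}=s(q^2x)\,\frac{1-q^2x}{1-x}.$$
Hence the coefficient of $x^n$ in $\log s$ is $\dfrac{q^{2n}-1}{n(q^{2n}+1)}$, and $s=a$. ∎

**Proof of (d).** Here $G_1=1$, so the first assertion is part of (c).

The relations of $U^+$ are homogeneous and symmetric in the indices $0,1$. So $\sigma_m(f_i)=t_{m,i}f_{i+m}$ defines an algebra map. Applying $\sigma_m\otimes1$ to $P_i'\Theta^{-1}=\Theta^{-1}P_i$ gives exactly (5). Therefore
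$$F^{(m)}=(\sigma_m\otimes1)\,\Theta^{-1}.$$
(The solution of (5) is unique. The lowest term of a difference of two solutions commutes with every $1\otimes f_i$, and an element of $U^-$ of positive degree that commutes with every $f_i$ is zero [L, 1.2.15 and 3.1.6].)

Set $c=k$ in the $t_{m,i}$. The representation of $U^+$ on $V(z_1)$, composed with $\sigma_m$, is the representation on $V(t_{m,0}t_{m,1}z_1)$ in a different basis: rescale one basis vector and, for odd $m$, interchange the two. Since $t_{m,0}t_{m,1}=q^kp^m$, Lemma 4 gives
$$F^{(m)}=a(q^kp^mx)^{-1}\,\frac{1+q^{-1}X_m}{1+qX_m},\qquad X_m=\kappa^{-2}\sum_it_{m,i}\,f_{i+m}\otimes f_{-i}.\tag{10}$$
The matrix $X_1$ consists of the two corner entries of $Y$, and $X_2$ of the two inner entries. Thus
$$X_1+X_2=Y,\qquad X_1X_2=X_2X_1=0,\qquad X_{m+2}=pX_m.$$
Multiplying (10) over all $m$ gives (6). ∎

**Proof of (e).** The equation for $g$ is (b). Suppose that the corresponding equation held for $g_F$. With $y=q^{-A_1}T_1g_F$, it would read
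$$F_{12}^{[l]}\,y=R_{12}^{-1}F_{21}^{[l]}\,g_F.\tag{11}$$
Grade vectors by the height of their weight in $V_1$, measured from $\lambda_1-\lambda_0$. Then $g$ has only heights $\le0$. Its part of height $0$ is the product of the leading terms of $\Psi_1v_{\lambda_1}$ and $\Psi_2v_{\lambda_2}$, which is nonzero by Lemma 1.

The operators $F_{21}^{[l]}-1$ and $F_{21}^{[k]}-1$ lower height, and $R_{12}^{-1}$ does not raise it. So $y$ and the right side of (11) have only heights $\le0$. Moreover, the part $y_0$ of height $0$ is nonzero and independent of $\epsilon$.

A term of $F^{(m)}_{12}$ that raises height by $n$ has order $\epsilon^{mn}$. Hence the terms on the left of (11) whose height equals their order in $\epsilon$ sum to $F^{(1)}_{12}y_0$. Those of positive height must vanish, so $F^{(1)}_{12}y_0=y_0$.

By (10), the first order in $\epsilon$ gives $X_1y_0=0$. Then (10) gives $a(\epsilon^2x)^{-1}y_0=y_0$. This is impossible, since $a'(0)\ne0$. ∎

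## 5. Comparison with the published formulas

**The matrix.** A diagonal change of basis makes both corner entries of $Y$ equal to $\epsilon\sqrt x$, and both inner entries equal to $q^{k/2}p\sqrt x$. The matrix product in (6) then has eigenvectors $v_{++}\pm v_{--}$ and $v_{+-}\pm v_{-+}$. With $\bar\epsilon=\epsilon q^{-k/2}$, its eigenvalues are
$$\prod_m\frac{1\pm q^{-1+k/2}\sqrt x\,\bar\epsilon^{\,m}}{1\pm q^{1+k/2}\sqrt x\,\bar\epsilon^{\,m}},$$
taken over odd and over even $m\ge1$, respectively. These are exactly the $a\pm\hat d$ and $b\pm\hat c$ of [FG, (9.10)].

**The scalar.** Formula (10) agrees with (9.4), (9.5), Proposition 9.1 and (A.3) of [FG]. The printed (9.11) omits the factors with even $m$. It also uses (A.4), which is the reciprocal of (A.3). For $|q|<1$ the correct product is
$$\prod_{m\ge1}a(q^kp^mx)^{-1}=\frac{(q^{k+2}px;q^4,p)_\infty^2}{(q^kpx;q^4,p)_\infty\,(q^{k+4}px;q^4,p)_\infty},$$
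where $(y;r,p)_\infty=\prod_{i,j\ge0}(1-yr^ip^j)$.

**Other conventions.** The central factors $t_{m,i}$ in [F] differ from those printed in [FG] by powers of $q^c$. The proof covers both. Whenever $t_{m+2,i}=p\,t_{m,i}$, formula (6) holds with $Y=X_1+X_2$ and with $t_{m,0}t_{m,1}$ in place of $q^kp^m$.
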